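\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}[section]
\DeclareMathOperator{\inc}{inc}
\newcommand{\MinFAS}{\textsc{MinFAS}}
\newcommand{\VC}[1]{\ensuremath{[\mathrm{VC}_{#1}]}}

\title{Feedback Arc Set with Relaxed Triangle Inequalities:\\ Covering the Short Cycles is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrolilli showed that the precedence constrained Minimum Feedback Arc Set problem with triangle inequalities is a vertex cover problem in hypergraphs with edges of size at most $3$. He conjectured that under $k$-gonal inequalities edges of some bounded size $c(k)$ suffice. We prove this for every odd $k$, with the optimal order $c(k)=\Theta(\sqrt k)$. The result follows from a theorem on relaxed triangle inequalities, which also gives an exact formulation with bounded edges under probability constraints. For even $k$ we show that edges of size $O(\sqrt{k/\varepsilon})$ suffice up to a factor $1+\varepsilon$.
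\end{abstract}

\section{Introduction}

An instance of the \emph{constrained} \textsc{Minimum Feedback Arc Set} problem (\MinFAS) is a poset $\mathbf P=(V,P)$ with a weight $w_{(i,j)}\ge0$ for each $(i,j)\in V\times V$. Placing $i$ before $j$ costs $w_{(i,j)}$, and a cheapest linear extension of $\mathbf P$ is sought. With arbitrary weights, the Unique Games Conjecture excludes every constant approximation ratio, even without precedence constraints~\cite{GMR}. The weights that arise in ranking usually satisfy the \emph{triangle inequalities} or the \emph{probability constraints} ($w_{(i,j)}+w_{(j,i)}=1$ for $i\ne j$), and then constant ratios are known~\cite{ACN,ZW}.

Mastrolilli~\cite{M} found a structural property of the first class. Let $\inc(\mathbf P)$ be the set of ordered incomparable pairs. For an integer $c\ge2$ consider the program
\begin{align*}
\VC{c}\qquad \min\ & \sum_{i\ne j}\delta_{(i,j)}w_{(i,j)}\\
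\text{s.t. }\ & \sum_{i=1}^{t}\delta_{(x_i,y_i)}\ge1, && 2\le t\le c,\ (x_i,y_i)\in\inc(\mathbf P),\ (x_i,y_{i+1})\in P,\\
&\delta_{(i,j)}\in\{0,1\}, && (i,j)\in\inc(\mathbf P).
\end{align*}
Here $y_{t+1}=y_1$, and for distinct $i,j$ with $(i,j)\in P$ we fix $\delta_{(i,j)}=1$ and $\delta_{(j,i)}=0$. This is a vertex cover problem with edges of size at most $c$, and every linear extension gives a feasible solution. We call \VC{c} \emph{proper} for a class of weights if, conversely, every feasible solution can be turned in polynomial time into a linear extension of no larger cost.

The main theorem of~\cite{M} says that \VC{3} is proper under the triangle inequalities. The same paper shows that it is not proper under probability constraints; see~\cite{CH} for unweighted tournaments. It ends with a conjecture (Hypothesis~3.1 there): some \VC{c(k)} is proper for all weights that satisfy the \emph{$k$-gonal inequalities}\footnote{We take the inequalities as they are stated in~\cite{M}, so the $a_i$ need not be distinct. The diagonal weights do not enter the objective and are not required to vanish.}
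\begin{equation}\label{eq:gonal}
w_{(a_1,a_k)}\le w_{(a_1,a_2)}+\dots+w_{(a_{k-1},a_k)}\qquad\text{for all }a_1,\dots,a_k\in V.
\end{equation}
Weights in $[1,k-1]$ are an example.

The closest other work we know concerns digraphs with no cycle of length at most $c$ and with $\gamma$ nonadjacent pairs. Chudnovsky, Seymour and Sullivan~\cite{CSS} proved that for $c=3$ such a digraph has a feedback arc set of size at most $\gamma$. Fox, Keevash and Sudakov~\cite{FKS} proved the bound $800\gamma/c^2$ for all $c\ge3$. Their bound implies that \VC{c} has the right optimum, with $c=O(\sqrt k)$, when the weights lie in $[1,k-1]$ and there are no precedence constraints. That deduction needs a nonadjacent pair to yield a saving in whichever direction it is ordered, which fails for general $k$-gonal weights.

\paragraph{New Results.}
Let $\theta(v)=\min_{x\ne v}(w_{(v,x)}+w_{(x,v)})$ be the cost of a cheapest round trip from $v$. A \emph{walk} is a sequence of vertices in which consecutive terms are distinct. For $K\ge 0$, we say that $w$ is \emph{$K$-relaxed} if every walk $a_0,\dots,a_t$ with $a_0\ne a_t$ satisfies
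\begin{equation}\label{eq:relaxed}
w_{(a_0,a_t)}\le\sum_{i=1}^t w_{(a_{i-1},a_i)}+K\min_{0\le i\le t}\theta(a_i).
\end{equation}
The case $K=0$ is the triangle inequality. Our main result is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that \VC{c} is proper for $K$-relaxed weights whenever $c\ge C\sqrt{K+1}$.
\end{theorem}

The order $\sqrt K$ is best possible (Appendix~\ref{app:lower}). The next two statements are derived in Appendix~\ref{app:gonal}.

\begin{corollary}\label{cor:main}
The following hold with arbitrary precedence constraints.
\begin{enumerate}
\item The conjecture of~\cite{M} is true for every odd $k\ge3$, and the least valid $c(k)$ is $\Theta(\sqrt k)$.
\item For every $k\ge3$, the least $c$ for which \VC{c} is proper for weights in $[1,k-1]$ is $\Theta(\sqrt k)$.
\item There is an absolute constant $c$ such that \VC{c} is proper under probability constraints.
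\end{enumerate}
\end{corollary}

By the last item, in every tournament the least number of arcs meeting all cycles of length at most $c$ \emph{equals} the size of a minimum feedback arc set. For even $k$ we do not settle the conjecture, but we prove it up to an arbitrarily small error.

\begin{theorem}\label{th:apx}
There is an absolute constant $C'$ with the following property. Let $k\ge3$, $0<\varepsilon\le1$ and $c\ge C'\sqrt{k/\varepsilon}$. If $w$ satisfies~\eqref{eq:gonal}, then every solution to \VC{c} can be turned in polynomial time into a linear extension whose cost is larger by a factor of at most $1+\varepsilon$.
\end{theorem}

The primal-dual algorithm approximates \VC{c} within a factor $c$, and violated constraints can be found by shortest path computations. Hence constrained \MinFAS{} with $k$-gonal weights has an $O(\sqrt k)$-approximation algorithm for \emph{every} $k$. A constant ratio for each fixed $k$ is the consequence of the conjecture that is pointed out in~\cite{M}.

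We treat integral solutions only, and our constants are large. For $K=0$ the value $c=3$ of~\cite{M} remains better.

In place of the local exchanges of~\cite{M} we use cuts obtained from an electrical flow. Two ingredients are borrowed. Lemma~\ref{lem:line} combines the growth argument of~\cite{FKS} with the comparison of a metric to a product of weighted degrees, due to Fernandez de la Vega and Kenyon~\cite{FK}. Lemma~\ref{lem:pivot} uses the pivoting of Ailon, Charikar and Newman~\cite{ACN}, in the deterministic form of van Zuylen and Williamson~\cite{ZW}. The only result we use without proof is that convex quadratic programs can be solved exactly in polynomial time~\cite{KTK}.

Section~\ref{sec:proof} proves Theorem~\ref{th:main}, and Section~\ref{sec:open} describes what is left open.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We encode a solution to \VC{c} by a digraph $H$ without short cycles, and build three linear extensions. The first, $L$, reverses much less weight on the arcs of $H$ than on the pairs joined by short paths of $H$. The second, $L_1$, recovers the weight of all such pairs, up to an error caused by the failure of the triangle inequality. The third, $L_2$, is far from $L$ whenever this error is large, and it reverses few further arcs of $H$. We then show that one of the three is as good as the given solution.

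\paragraph{The Digraph.}
We identify digraphs and linear orders with sets of ordered pairs of distinct vertices, and extend functions to sets by summation. Put
\[
u(a,b)=w_{(b,a)},\qquad \bar u(a,b)=u(a,b)+u(b,a),\qquad W=\sum_{i\neq j}w_{(i,j)}.
\]
A linear extension $L$ costs $W-u(L)$.

Let $\delta$ be feasible for \VC{c}. The digraph $H$ consists of the pairs $(a,b)\in P$ with $a\ne b$, and of the pairs $(a,b)$ such that $(a,y),(x,b)\in P$ for some $(x,y)\in\inc(\mathbf P)$ with $\delta_{(x,y)}=0$. A cycle or loop of $H$ must use an arc of the second kind. It cannot use exactly one, because $x$ and $y$ are incomparable. If it uses between $2$ and $c$ of them, a constraint is violated. So
\begin{center}
$H$ has no loop and no cycle of length at most $c$.
\end{center}
Since $\delta_{(x,y)}=0$ implies $(y,x)\in H$, the value of $\delta$ is at least $W-u(H)$. It therefore suffices to find a linear extension of $u$-weight at least $u(H)$.

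Let $R\ge2$ be an integer, to be fixed later, and assume $c\ge8R$. We write $d$ for the directed distance in $H$. For a digraph $D$, let $D^r$ be the set of pairs $(a,b)$, $a\neq b$, such that $D$ has a path from $a$ to $b$ with at most $r$ arcs. A digraph $D$ on $X\subseteq V$ is \emph{closed} if, within $X$, it contains the nontrivial pairs of $P$, and $(a,b)\in D$, $(a',a),(b,b')\in P$ imply $(a',b')\in D$. The digraphs $H$, $H^{2R}$ and $H\cap L$, for a linear extension $L$, are closed, and so are their restrictions to subsets. A set $Z\subseteq X$ is an \emph{up-set} if $a\in Z$, $b\in X$ and $(a,b)\in P$ imply $b\in Z$. Down-sets are defined dually.

\paragraph{The Weights.}
Let $h(a,b)$ be the least $u$-weight of a walk from $a$ to $b$, with $h(a,a)=0$. Let $s(a,b)=h(a,b)+h(b,a)$ and
\[
\tau(v)=\max\Big\{0,\ \max_{a\ne b}\big(u(a,b)-h(a,v)-h(v,b)\big)\Big\}.
\]
By~\eqref{eq:relaxed} we have $\tau(v)\le K\theta(v)$. The triangle inequality for $h$ gives $|\tau(a)-\tau(b)|\le s(a,b)$. Choose rationals $\nu(v)\ge0$ with $\tau(v)\le\nu(v)^2\le2\tau(v)$, and for $a\ne b$ define
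\[
\sigma(a,b)=s(a,b)+\tau(a)+\tau(b),\qquad \kappa(a,b)=\nu(a)\nu(b).
\]
With $\sigma(a,a)=0$, the function $\sigma$ is a pseudometric. For distinct $a,b,p$ we have
\begin{gather}
u(a,b)\le\sigma(a,b)\le(2K+1)\,\bar u(a,b),\label{eq:w1}\\
\min\{\tau(a),\tau(b)\}\le\kappa(a,b)\le 2K\,\bar u(a,b),\label{eq:w2}\\
\sigma(a,b)\le2s(a,b)+2\min\{\tau(a),\tau(b)\}\le 2\bar u(a,b)+2\kappa(a,b),\label{eq:w3}\\
u(a,b)\le u(a,p)+u(p,b)+\min\{\tau(a),\tau(p),\tau(b)\}.\label{eq:w4}
\end{gather}

\paragraph{Cuts from an Electrical Flow.}
We begin with an inequality about sequences of points.

\begin{lemma}\label{lem:line}
Let $x_1,\dots,x_N$ be points of a pseudometric space, with distances $\rho_{ij}$ and masses $m_i>0$. For $1\le q<N$ let $e_q=m_qm_{q+1}\rho_{q,q+1}$ and $S_q=\sum_{i\le q<j}m_im_j\rho_{ij}$. Then
\[
\sum_{q:\,e_q>0}\sqrt{e_q/S_q}\le40.
\]
\end{lemma}

\begin{proof}
Let $M=\sum_i m_i$, $\phi_i=\sum_jm_j\rho_{ij}$ and $\Phi=\sum_im_i\phi_i$. We may assume $\Phi>0$. The triangle inequality gives $M\rho_{ij}\le\phi_i+\phi_j$ and $\Phi\le2M\phi_i$ for all $i,j$. Hence $\rho_{ij}\le4\phi_i\phi_j/\Phi$. The numbers $t_i=m_i\phi_i/\Phi$ are positive and sum to $1$, and $e_q\le4\Phi t_qt_{q+1}$.

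Let $I$ be whichever of $\{1,\dots,q\}$ and $\{q+1,\dots,N\}$ has the smaller mass, and let $J$ be the other. Averaging $\rho_{ii'}\le\rho_{ij}+\rho_{i'j}$ over $j\in J$ according to mass, we get $\sum_{i,i'\in I}m_im_{i'}\rho_{ii'}\le2S_q$. Thus $\Phi\sum_{i\in I}t_i\le3S_q$. With $T_q=t_1+\dots+t_q$, this yields
\[
\frac{e_q}{S_q}\le\frac{12\,t_qt_{q+1}}{\min\{T_q,1-T_q\}}.
\]
Let $\Delta_q=\sqrt{T_q}-\sqrt{T_{q-1}}$, so that $\sum_q\Delta_q=1$ and $t_q\le2\sqrt{T_q}\,\Delta_q$. If $t_{q+1}\le T_q$, then $T_{q+1}\le2T_q$ and $t_qt_{q+1}/T_q\le4\sqrt2\,\Delta_q\Delta_{q+1}$. Otherwise $T_{q+1}\le2t_{q+1}$ and $t_qt_{q+1}/T_q\le t_{q+1}\le8\Delta_{q+1}^2$. In both cases $\sqrt{t_qt_{q+1}/T_q}\le\sqrt8(\Delta_q+\Delta_{q+1})$, and these terms sum to at most $2\sqrt8$. By symmetry the same bound on the sum holds with $1-T_q$ in place of $T_q$. Finally, $\sqrt{12}\cdot4\sqrt8<40$.
\end{proof}

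From now on let $\eta=C_0/R^2$, where $C_0=2\cdot10^{11}$. The next two lemmas hold for any pseudometric $\sigma$.

\begin{lemma}\label{lem:cut}
Let $D$ be a closed digraph on $X$. Let $A,B\subseteq X$ be nonempty sets such that every path of $D$ from $A$ to $B$ has at least $R$ arcs. In polynomial time we can find an up-set $Z$ with $A\subseteq Z\subseteq X\setminus B$ such that, for $\bar Z=X\setminus Z$,
\[
\sigma\big(D\cap(Z\times\bar Z)\big)\le\eta\,\sigma\big(D^R\cap(Z\times\bar Z)\big).
\]
\end{lemma}

\begin{proof}
Since $D$ is closed and $R\ge2$, we may replace $A$ by the up-set it generates and $B$ by the down-set it generates. Write $r_+=\max\{r,0\}$. Let $f:X\to\mathbb R$ minimize
\[
\frac12\sum_{(y,z)\in D}\sigma(y,z)\,(f(z)-f(y))_+^2
\]
subject to $f=0$ on $A$, $f=1$ on $B$, and $f(z)\le f(y)$ for $(y,z)\in P$. This is a feasible convex quadratic program. By truncation we may assume $0\le f\le1$. For $e=(y,z)\in D$ put $\lambda_e=\sigma(e)(f(z)-f(y))_+$, and let
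\[
\Lambda=\sum_{e\in D}\lambda_e,\qquad \Gamma=\sum_{(a,b)\in D^R}\sigma(a,b)\,(f(b)-f(a))_+.
\]
For $0\le t<1$, the set $Z=\{f\le t\}$ is an up-set that contains $A$ and misses $B$. The two weights in the statement integrate over $t$ to $\Lambda$ and $\Gamma$. So it suffices to prove $\Lambda\le\eta\Gamma$ and to try all thresholds. Assume $\Lambda>0$.

\emph{Paths.} Call an arc $e$ with $\lambda_e>0$ a \emph{step}. The optimality conditions give nonnegative multipliers on the nontrivial pairs $(y,z)\in P$ with $f(y)=f(z)$. Together with $\lambda$, they form a flow that is conserved outside $A\cup B$. The function $f$ increases along steps, so this flow is acyclic. Decompose it into weighted paths that meet $A\cup B$ exactly in their ends, and discard the paths without steps. The others go from $A$ to $B$.

Give each vertex $v$ two \emph{states} $v^+$ and $v^-$, on which $f$ and $\sigma$ are evaluated as on $v$. Record a path with steps $(y_1,z_1),\dots,(y_N,z_N)$ as
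\[
y_1^+,z_1^-,y_2^+,z_2^-,\dots,y_N^+,z_N^-.
\]
Here $y_1\in A$, $z_N\in B$, $(z_i,y_{i+1})\in P$ and $f(z_i)=f(y_{i+1})$. These sequences add up to an acyclic flow on the states. No flow enters its initial states and none leaves its final states. Decompose this flow again, now as a Markov chain: from each state the next state is chosen in proportion to the outgoing flow. Below, ``path'' refers to this decomposition. The paths through a step $e$ have total weight $\lambda_e$. Each path has at least $R$ steps, because $D$ is closed.

Let $g(a)$ be the weight of the paths through a state $a$. Let $g(a,b)$ be the weight of the paths that visit $a$ and, between $0$ and $2R-1$ positions later, visit $b$.

\emph{Blocks.} Cut each path into consecutive \emph{blocks} of $R$ steps and $2R$ states, dropping the remainder. A block has the weight of its path. If $\beta$ is the total weight of the blocks, then $\Lambda\le2R\beta$. Let $\pi(a,b)$ be the weight of the blocks in which state $a$ comes before state $b$. Then $\sum_{a,b}\pi(a,b)\le2R^2\beta$.

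A \emph{triple} $(a,e,b)$ of a block consists of a step $e=(y,z)$ of the block, a state $a$ of the block at or before $y^+$, and a state $b$ of the block at or after $z^-$. We write $\langle\cdot\rangle$ for the sum over all triples of all blocks, each counted with the weight of its block. For a triple define
\[
\alpha=\frac{\sigma(a,b)\,g(y^+)g(z^-)}{\sigma(e)\,g(a)g(b)},\qquad
\zeta=\frac{\pi(a,b)\,g(y^+)g(z^-)}{\lambda_e\,g(a)g(b)}.
\]
Let $p_e$ be the fraction of the flow leaving $y^+$ that goes to states of $f$-value at least $f(z)$. We prove three estimates.

First, in a block containing $a$ before $b$, the values $\lambda_e/\sigma(e)$ of the steps between them sum to $f(b)-f(a)$. If there is such a step, the underlying pair of vertices is in $D^R$. Each pair of vertices comes from at most four pairs of states. Therefore
\begin{equation}\label{eq:e1}
\langle\alpha/\zeta\rangle=\Big\langle\frac{\sigma(a,b)}{\pi(a,b)}\cdot\frac{\lambda_e}{\sigma(e)}\Big\rangle\le4\Gamma.
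\end{equation}

Second, by the Markov property, the blocks having a given triple weigh at most
\[
g(a,y^+)\cdot\frac{\lambda_e}{g(y^+)}\cdot\frac{g(z^-,b)}{g(z^-)}.
\]
Hence
\[
\langle p_e\zeta\rangle\le\sum_{a,b}\pi(a,b)\sum_z\frac{g(z^-,b)}{g(b)}\sum_{y:\ e=(y,z)\text{ is a step}}\frac{g(a,y^+)}{g(a)}\,p_e .
\]
A term of the innermost sum is at most the probability that the chain started at $a$ visits $y^+$ and then moves to a state of value at least $f(z)$. We have $f(y)<f(z)$, and $f$ never decreases along a path. So these events are disjoint for different $y$, and the innermost sum is at most $1$. Also $\sum_zg(z^-,b)\le R\,g(b)$, since $2R$ consecutive positions hold $R$ states of the form $z^-$. Thus
\begin{equation}\label{eq:e2}
\langle p_e\zeta\rangle\le2R^3\beta.
\end{equation}

Third, apply Lemma~\ref{lem:line} to the states of a block, with the pseudometric $\sqrt\sigma$ and the masses $g^{-1/2}$. At a step $e$, the ratio $S_q/e_q$ is the sum of $\sqrt\alpha$ over the triples of the block that contain $e$. So this sum is at least $(R/80)^2$ for at least $R/2$ steps of each block. The steps with $p_e<1/8$ carry at most one eighth of the flow leaving any $y^+$, hence at most $\Lambda/8\le R\beta/4$ in total. It follows that
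\begin{equation}\label{eq:e3}
\langle\sqrt{\alpha p_e}\rangle\ge\frac{R\beta}{4}\cdot\frac{R^2}{6400\sqrt8}\ge10^{-5}R^3\beta.
\end{equation}

By the Cauchy--Schwarz inequality, $\langle\sqrt{\alpha p_e}\rangle^2\le\langle\alpha/\zeta\rangle\langle p_e\zeta\rangle$. With \eqref{eq:e1}--\eqref{eq:e3} this gives $R^3\beta\le8\cdot10^{10}\,\Gamma$. Hence $\Lambda\le2R\beta\le\eta\Gamma$.
\end{proof}

\begin{lemma}\label{lem:first}
In polynomial time we can find a linear extension $L$ with $\sigma(H\setminus L)\le\eta\,\sigma(H^R\setminus L)$.
\end{lemma}

\begin{proof}
We order a set $X$ recursively, starting with $X=V$. If $H$ has no arc inside $X$, use any order. Otherwise take such an arc $(y,z)$. Then $d(z,y)\ge c\ge R$. Apply Lemma~\ref{lem:cut} to the restriction of $H$ to $X$, with $A=\{z\}$ and $B=\{y\}$. Place $X\setminus Z$ before $Z$ and recurse on both sets. Each pair is separated exactly once, so the claim follows by adding the inequalities of Lemma~\ref{lem:cut}.
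\end{proof}

Fix this $L$, write $<$ for its order, and let $E=H^{2R}\setminus L$. A pair $(y,z)\in E$ has \emph{tail} $y$ and \emph{head} $z$, and $z<y$.

\paragraph{The Second Extension.}
The next lemma recovers the weight of $H^R$, with error $\kappa(E)$.

\begin{lemma}\label{lem:pivot}
In polynomial time we can find a linear extension $L_1$ with $u(L_1)\ge u(H^R)-\kappa(E)$.
\end{lemma}

\begin{proof}
The digraph $H^{2R}$ has no two opposite arcs. Let $T$ be the tournament that contains it and agrees with $L$ on all other pairs. Every cyclic triangle of $T$ has an arc outside $L$, and this arc is in $E$. The triangle has at most one arc in $H^R$, since two would put the reverse of the third in $H^{2R}$. It has no arc in $P$: as $H^{2R}$ is closed, such an arc and the arc in $E$ would again put the reverse of the third in $H^{2R}$.

Give each $(a,b)\in T$ the credit $u(b,a)$, decreased by $u(a,b)$ if $(a,b)\in H^R$ and increased by $\kappa(a,b)$ if $(a,b)\in E$. By~\eqref{eq:w4} and~\eqref{eq:w2}, every cyclic triangle has nonnegative total credit.

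To order a set $X$, choose a pivot $p\in X$, place its in-neighbours before it and its out-neighbours after it, and recurse on both sides. This reverses exactly the arcs that form a cyclic triangle with $p$ inside $X$, so no arc of $P$ is reversed. Summed over all $p\in X$, the credit of the reversed arcs equals the total credit of the cyclic triangles in $X$. So we can always choose a pivot for which it is nonnegative. For the resulting order $L_1$ we get
\[
u(L_1\setminus T)-u(H^R\setminus L_1)+\kappa(E)\ge0.
\]
The claim follows because $u(L_1)\ge u(H^R\cap L_1)+u(L_1\setminus T)$.
\end{proof}

\paragraph{The Third Extension.}
For $X\subseteq V$, let $E(X)$ be the set of pairs $e\in E$ inside $X$ with $\kappa(e)>0$. The \emph{span} of $e=(y,z)\in E(X)$ in $X$ is
\[
x_e=\nu(X\cap[z,y])/\nu(X),
\]
where intervals refer to $L$. Call $e$ \emph{long} if $x_e\ge1/10$ and \emph{short} otherwise. Let $F(X)$ be the $\kappa$-weight of the long pairs.

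\begin{lemma}\label{lem:far}
If $F=F(X)>0$, then in polynomial time we can find $A,B\subseteq X$, with all of $A$ before all of $B$, such that $d(A,B)\ge R$,
\[
\max\{\nu(A),\nu(B)\}\ge\nu(X)/160\qquad\text{and}\qquad\nu(A)\nu(B)\ge F/25600.
\]
\end{lemma}

\begin{proof}
Let $n=\nu(X)$. Lay out $X$ along $[0,n]$ in the order $L$, giving each $x$ a segment of length $\nu(x)$. Divide $[0,n]$ into $20$ pieces of length $m=n/20$. The interval of each long pair covers a piece. So some piece is covered by all pairs of a set $E'\subseteq E(X)$ with $\kappa(E')\ge F/20$. Let $\mu(x)\le\nu(x)$ be the length of the part of this piece occupied by $x$, and let $J=\{x:\mu(x)>0\}$. Then $z\le x\le y$ for all $x\in J$ and $(y,z)\in E'$. For a vertex $v$ define
\[
B_v=\{x\in J: x=v\text{ or }d(v,x)\ge3R\},\qquad A_v=\{x\in J:x=v\text{ or }d(x,v)\ge4R\}.
\]
Let $Y$ be the set of tails $y$ of $E'$ with $\mu(B_y)<m/2$.

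\emph{Case (a): the pairs of $E'$ with tail outside $Y$ weigh at least $F/40$.} Then for some tail $y\notin Y$ the set $A=\{z:(y,z)\in E'\}$ has $\nu(A)\ge F/(40n)$. Take $B=B_y$, so $\nu(B)\ge n/40$. For $z\in A$ we have $1\le d(y,z)\le2R$. Hence $d(z,x)\ge R$ for $x\in B\setminus\{y\}$, and $d(z,y)\ge R$ because $H$ has no short cycle.

\emph{Case (b): otherwise.} Then $\nu(Y)\ge F/(40n)$. Since $c\ge8R$, any $v,x\in J$ satisfy $x\in A_v$ or $v\in A_x$. So the set $S=\{v\in J:\mu(A_v)<m/8\}$ has $\mu(S)^2/2\le\mu(S)m/8$, that is, $\mu(S)\le m/4$. Every $y\in Y$ therefore has $1\le d(y,v)<3R$ for a set of vertices $v\in J\setminus S$ of $\mu$-measure at least $m/4$. By averaging, for some $v\in J\setminus S$ the set $B=\{y\in Y:1\le d(y,v)<3R\}$ has $\nu(B)\ge\nu(Y)/4\ge F/(160n)$. Take $A=A_v$, so $\nu(A)\ge n/160$. As in Case (a), $d(A,B)\ge R$.

In both cases $A$ and $B$ are disjoint, and so all of $A$ is before all of $B$.
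\end{proof}

\begin{lemma}\label{lem:third}
Let $C_1=10^9$. In polynomial time we can find a linear extension $L_2$ such that the set $Q=L\setminus L_2$ satisfies
\[
\sigma(H\cap Q)\le\eta\,\sigma(Q)\qquad\text{and}\qquad\kappa(E)\le C_1\kappa(Q).
\]
\end{lemma}

\begin{proof}
Define $M(X)=\sum_{e\in E(X)}\kappa(e)x_e$ and $\Psi(X)=\kappa(E(X))+20M(X)$. We order $X$ recursively, starting with $X=V$. If $E(X)=\emptyset$, we order $X$ by $L$. Otherwise we split $X$ into a sequence of smaller sets $X_1,X_2,X_3$, consistent with $P$, and recurse on them. Let $Q_X$ be the set of pairs of $L$ that the split reverses. We will ensure that
\begin{equation}\label{eq:split}
\sigma(H\cap Q_X)\le\eta\,\sigma(Q_X)\qquad\text{and}\qquad\Psi(X)-\sum_i\Psi(X_i)\le C_1\kappa(Q_X).
\end{equation}
The sets $Q_X$ partition $Q$, so adding~\eqref{eq:split} over all splits proves the lemma. Write $n=\nu(X)$, $M=M(X)$ and $F=F(X)$.

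\emph{Case (a): $M\ge22F$.} Choose $p\in X$ with probability $\nu(p)/n$. Split $X$ into the vertices before $p$, the vertex $p$, and the vertices after $p$. Then $Q_X=\emptyset$. A pair $e\in E(X)$ is separated with probability $x_e$, and otherwise its span does not decrease. So a long pair changes the potential by at least $-21\kappa(e)$.

Let $e$ be short. Let $an$ and $bn$ be the masses of $X$ before and after its interval, so $a+b=1-x_e$. If $e$ is not separated and its new set has mass $(1-r)n$, its new span is at least $(1+r)x_e$. The expectation of $r$, counted as $0$ when $e$ is separated, is at least $(a^2+b^2)/2$. So the expected new span, counted in the same way, is at least
\[
x_e\big(1-x_e+(1-x_e)^2/4\big)\ge1.1\,x_e .
\]
Thus $e$ changes the potential by at least $\kappa(e)(-x_e+2x_e)=\kappa(e)x_e$ in expectation. The short pairs together contribute at least $M-F\ge21F$. Hence some $p$ gives $\sum_i\Psi(X_i)\ge\Psi(X)$.

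\emph{Case (b): $M<22F$.} Take $A$ and $B$ from Lemma~\ref{lem:far}. Reversing $H$, $P$ and $L$ exchanges their roles and preserves~\eqref{eq:split}, so we may assume $\nu(B)\ge n/160$. For $p\in B$ let $X_p=\{x\in X:x\le p\}$. Say that $p$ \emph{exposes} $e=(y,z)\in E(X)$ if
\[
z\le p<y,\qquad\text{or}\qquad y<p\ \text{ and }\ \nu(B\cap(y,p])<nx_e.
\]
Each alternative holds for a set of vertices $p\in B$ of mass at most $nx_e$. So if $p\in B$ is drawn in proportion to $\nu$, the exposed pairs have expected $\kappa$-weight at most $320M$. With probability at least $1/2$ we have $\nu(B\cap X_p)\ge\nu(B)/2$. Fix such a $p$ for which the exposed pairs weigh at most $640M$.

Apply Lemma~\ref{lem:cut} to the restriction $D$ of $H\cap L$ to $X_p$, with the sets $A$ and $B\cap X_p$. Split $X$ into $X_p\setminus Z$, $Z$ and $X\setminus X_p$, in this order. Then $Q_X=L\cap(Z\times(X_p\setminus Z))$. Since $D^R\subseteq L$, the first inequality of~\eqref{eq:split} holds. Since $A\times(B\cap X_p)\subseteq Q_X$, we have $\kappa(Q_X)\ge F/51200$.

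Consider the pairs $(y,z)\in E(X)$ that are separated but not exposed. They lie inside $X_p$. Those with $z\in Z$ and $y\notin Z$ have $(z,y)\in Q_X$, so they weigh at most $\kappa(Q_X)$. Those with $y\in Z$ and $z\notin Z$ have $y<p$ and $\nu(X\cap[z,y])\le\nu(B\cap(y,p])$. For a fixed $y$, their heads therefore have total mass at most $\nu(B\cap(y,p])$. As $\{y\}\times(B\cap(y,p])\subseteq Q_X$, these pairs also weigh at most $\kappa(Q_X)$ in total. Hence
\[
\Psi(X)-\sum_i\Psi(X_i)\le20M+640M+2\kappa(Q_X)\le(660\cdot22\cdot51200+2)\,\kappa(Q_X)\le C_1\kappa(Q_X).
\]

In both cases a suitable $p$ is found by trying all vertices.
\end{proof}

\paragraph{The Contradiction.}
Let $R$ be the least integer with $\eta\le1/(50C_1(K+1))$. Then $8R\le C\sqrt{K+1}$ for an absolute constant $C$. We return the best of $L$, $L_1$ and $L_2$. Suppose that all three have $u$-weight less than $u(H)$, and put $\ell=\sigma(H\setminus L)$.

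From $u(L)<u(H)$ and~\eqref{eq:w1} we get
\begin{equation}\label{eq:c1}
u(L\setminus H)<u(H\setminus L)\le\ell,
\end{equation}
so $\ell>0$. Since $H\setminus L_2\subseteq(H\setminus L)\cup(H\cap Q)$, the assumption $u(L_2)<u(H)$ and Lemma~\ref{lem:third} give
\[
u(L_2\setminus H)<u(H\setminus L_2)\le\ell+\eta\sigma(Q).
\]
The set $Q$ lies in $(L\setminus H)\cup(H\cap Q)$, and its reverse lies in $(L_2\setminus H)\cup(H\setminus L)$. Using~\eqref{eq:w1} again,
\[
\bar u(Q)\le3\ell+2\eta\sigma(Q)\le3\ell+\tfrac12\bar u(Q).
\]
So $\bar u(Q)\le6\ell$. By Lemma~\ref{lem:third} and~\eqref{eq:w2},
\begin{equation}\label{eq:c2}
\kappa(E)\le C_1\kappa(Q)\le12C_1K\ell.
\end{equation}

Finally, $u(L_1)<u(H)$ and Lemma~\ref{lem:pivot} give $u(H^R\setminus H)<\kappa(E)$. Let $E_0=H^R\setminus L\subseteq E$. This set lies in $(H\setminus L)\cup(H^R\setminus H)$. Its reverse lies in $L\setminus H$, because $H$ has no short cycle. By~\eqref{eq:c1}, $\bar u(E_0)\le2\ell+\kappa(E)$. Now Lemma~\ref{lem:first}, \eqref{eq:w3} and~\eqref{eq:c2} yield
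\[
\ell\le\eta\,\sigma(E_0)\le\eta\big(4\ell+4\kappa(E)\big)\le\eta\,(4+48C_1K)\,\ell<\ell .
\]
This contradiction proves Theorem~\ref{th:main}. \qed

\section{Future directions}\label{sec:open}

What remains of the conjecture of~\cite{M} is the case of even $k$. Theorem~\ref{th:apx} suggests that the same bound holds there.

\begin{hypothesis}
For even $k$, the formulation \VC{c} is proper for $k$-gonal weights with $c=O(\sqrt k)$.
\end{hypothesis}

The obstacle to our proof is parity. Divide $V$ into two classes of size at least two. Let $w$ be $1$ inside the classes, diagonal included, and $0$ between them. These weights are $k$-gonal for every even $k$, but $\theta=0$ and they are not $K$-relaxed for any $K$. When an instance contains such a pattern, the pairs reversed in Lemma~\ref{lem:third} may have no weight.

One may also impose~\eqref{eq:gonal} on distinct vertices only. Our results do not cover this variant. It requires $c\ge k-1$, since weights on fewer than $k$ vertices are then unrestricted. Two further questions are whether Theorem~\ref{th:main} extends to fractional solutions, and what the least $c$ is under probability constraints.

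{\small
\begin{thebibliography}{9}

\bibitem{ACN} N.~Ailon, M.~Charikar and A.~Newman.
Aggregating inconsistent information: ranking and clustering.
\emph{J. ACM} 55(5), 2008.

\bibitem{CH} L.~Chindelevitch and A.~Harutyunyan.
Tournaments determined by three and five voters.
arXiv:2607.26690, 2026.

\bibitem{CSS} M.~Chudnovsky, P.~Seymour and B.~Sullivan.
Cycles in dense digraphs.
\emph{Combinatorica} 28, 2008. arXiv:math/0702147.

\bibitem{FK} W.~Fernandez de la Vega and C.~Kenyon.
A randomized approximation scheme for metric MAX-CUT.
\emph{J. Comput. Syst. Sci.} 63, 2001.

\bibitem{FKS} J.~Fox, P.~Keevash and B.~Sudakov.
Directed graphs without short cycles.
\emph{Combin. Probab. Comput.} 19, 2010. arXiv:0809.4690.

\bibitem{GMR} V.~Guruswami, R.~Manokaran and P.~Raghavendra.
Beating the random ordering is hard: inapproximability of maximum acyclic subgraph.
In \emph{FOCS}, 2008.

\bibitem{KTK} M.~K. Kozlov, S.~P. Tarasov and L.~G. Khachiyan.
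The polynomial solvability of convex quadratic programming.
\emph{USSR Comput. Math. Math. Phys.} 20(5), 1980.

\bibitem{M} M.~Mastrolilli.
The feedback arc set problem with triangle inequality is a vertex cover problem.
In \emph{LATIN}, 2012. arXiv:1111.4299.

\bibitem{ZW} A.~van Zuylen and D.~P. Williamson.
Deterministic pivoting algorithms for constrained ranking and clustering problems.
\emph{Math. Oper. Res.} 34, 2009.

\end{thebibliography}
}

\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Weights with $k$-gonal inequalities}\label{app:gonal}

Applying~\eqref{eq:gonal} repeatedly shows that $w_{(a_0,a_t)}$ is at most the weight of the walk $a_0,\dots,a_t$ whenever $t\ge1$ and $t\equiv1\pmod{k-2}$. The same holds for $u$. Inserting a cheapest round trip at a vertex $v$ of a walk adds $2$ to its length and $\theta(v)$ to its weight.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
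If $k$ is odd, then $k-2$ is odd. So at most $k-3$ round trips, at any chosen vertex of a walk, make its length congruent to $1$ modulo $k-2$. Hence $k$-gonal weights are $(k-3)$-relaxed. Weights in $[1,k-1]$ are $\frac{k-3}{2}$-relaxed, since $\theta\ge2$ and a walk of length at least $2$ weighs at least $2$. Under probability constraints $\theta=1$ and $w_{(i,j)}\le1$ for $i\ne j$, so the weights are $1$-relaxed. The upper bounds now follow from Theorem~\ref{th:main}, and the lower bounds from Appendix~\ref{app:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:apx}]
Define $H$, $u$, $h$ and $s$ as in Section~\ref{sec:proof}. This time use the pseudometric
\[
\sigma(a,b)=2s(a,b)+k\big(\theta(a)+\theta(b)\big)\le(2k+2)\,\bar u(a,b)\qquad(a\ne b).
\]
For $y\ne z$ take a walk from $y$ to $z$ of $u$-weight $h(y,z)$. If its length is even, return directly from $z$ to $y$ and traverse it once more. The walk now has odd length, so at most $k$ round trips at $y$ make its length congruent to $1$ modulo $k-2$. Hence
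\[
u(y,z)-u(z,y)\le2h(y,z)+k\theta(y)\le\sigma(y,z).
\]

Let $R$ be the least integer with $\eta\le\varepsilon/(4k+4)$, so that $8R\le C'\sqrt{k/\varepsilon}$ for an absolute constant $C'$. Take $L$ from Lemma~\ref{lem:first} and let $\ell=\sigma(H\setminus L)$. The reverse of each arc of $H\setminus L$ lies in $L\setminus H$, so $u(H)-u(L)\le\ell$. Thus the cost of $L$ exceeds the value of $\delta$ by at most $\ell$. Lemma~\ref{lem:first} gives $\ell\le\eta(\ell+\sigma(H^R\setminus H))$, and therefore
\[
\ell\le2\eta\,\sigma(H^R\setminus H)\le\varepsilon\,\bar u(H^R\setminus H).
\]
If $(a,b)\in H^R\setminus H$, then $(b,a)\notin H^R$, and so $\delta_{(a,b)}=\delta_{(b,a)}=1$. Hence $\bar u(H^R\setminus H)$ is at most the value of $\delta$.
\end{proof}

\section{Edges of size $\sqrt{2k-2}$ are necessary}\label{app:lower}

Let $c\ge2$, $n=c+1$ and $V=\mathbb Z_n$, with no precedence constraints. Put $w_{(i+1,i)}=k-1$ for all $i$, and let all other weights be $1$. These weights lie in $[1,k-1]$, so they are $k$-gonal and $\frac{k-3}2$-relaxed.

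Set $\delta_{(i+1,i)}=0$ for all $i$ and $\delta=1$ elsewhere. The zero variables form a single cycle of length $c+1$. So $\delta$ is feasible for \VC{c}, and its value is $W-(k-1)n$. A linear order places $i$ before $i+1$ for at most $n-1$ values of $i$, so it costs at least $W-\binom n2-(k-2)(n-1)$. If \VC{c} is proper, then
\[
(k-1)n\le\binom n2+(k-2)(n-1).
\]
This is equivalent to $c(c-1)\ge2k-2$.

\end{document}
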